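# The Common Core of Recursive ShEx and SHACL

Claude

*Autonomous unpublished manuscript*

## Abstract

ShEx with greatest fixpoints and SHACL with least fixpoints were recently shown to have *restricted* fragments of equal expressive power. We ask whether these fragments contain everything that the two languages share. For ShEx schemas without inverse edges, we prove that they do. If such a schema is expressible in full SHACL, or even in monadic second-order logic, then it is expressible in the restricted fragments. Whether this is the case is decidable, and the translation is computable. With inverse edges the answer is negative, and we give a property that both languages express but the restricted fragments do not. Finally, we show that no other effective choice of fragments closes the gap: from any recursively enumerable family of ShEx schemas expressible in SHACL, one can compute a shared property that the family misses.

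## 1 Introduction

RDF data is commonly validated against schemas written in ShEx or SHACL. The two languages count differently. ShEx can compare the numbers of edges of different kinds at a node, while SHACL counts only up to a fixed threshold but can do so along paths. They also treat recursion differently. ShEx uses greatest fixpoints (GFP), whereas for SHACL both least fixpoints (LFP) and the supported model semantics (SMS) have been proposed.

Ahmetaj et al. (2026, Theorem 1) showed that the difference in recursion can be bridged. They defined *restricted ShEx* and *restricted SHACL* and gave effective translations between the former under GFP and the latter under LFP. This is a lower bound on the *common core*, by which we mean the classes of graphs definable both in ShEx and in SHACL with LFP. One would like a complete answer: a fragment that captures the common core, and a procedure that translates a schema whenever a translation exists.

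*Our Contributions.* (1) We give this complete answer for ShEx schemas without inverse edges (Theorem 1). Such a schema may use arbitrary triple expressions, recursion, stratified negation, and constants. It is expressible in SHACL exactly when it is expressible in the restricted fragments, and this is decidable. Changing the semantics of SHACL makes no further schema translatable.

(2) We show that in general the common core is strictly larger than the restricted fragments (Theorem 2). The witness uses one constant and a single non-restricted constraint in each language.

(3) We show that the complete answer is impossible for full ShEx (Theorem 3). Every pair of fragments with effective translations can be strictly enlarged, and the enlargement can be computed. Moreover, it is undecidable whether a ShEx schema is expressible in SHACL.

The longer proofs are in the appendices.

### Related Work

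*Shape Languages.* The non-recursive languages were compared by Ahmetaj et al. (2025). The foundations of ShEx are due to Staworko et al. (2015) and Boneva, Labra Gayo, and Prud'hommeaux (2017), and SMS was introduced for SHACL by Corman, Reutter, and Savković (2018). Oudshoorn, Ortiz, and Šimkus (2026) study containment of recursive SHACL schemas. We know of no earlier characterisation of the common core.

*Eliminating Counting.* Boneva and Talbot (2005) relate Presburger and threshold constraints to monadic second-order logic (MSO) on finite unordered trees. Characterisations relative to MSO go back to Janin and Walukiewicz (1996), and Ahvonen et al. (2024) give one for recurrent graph neural networks. Closest to our negative results is the work of Kuijer et al. (2025). They prove that *separating* graded modal formulas by counting-free ones is undecidable with inverses and nominals, although *definability* is decidable in that setting. We borrow their representation of a counter value $n$ by a layer of $2^n$ nodes.

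*Automata and Fixpoints.* The proof of Theorem 1 adapts the breakpoint construction of Miyano and Hayashi (1984) and the separation argument for Büchi tree automata of Rabin (1970); see also Kupferman and Vardi (1999). Forcing paths to commute by means of a nominal and a fixpoint is an idea of Bonatti and Peron (2004).

## 2 Shape Languages and Their Logic

We work in the framework of Ahmetaj et al. (2026).

### 2.1 ShEx and SHACL

A *graph* is a finite set of RDF triples $(u,p,v)$, where $u$ is not a literal. A *catalogue* declares a shape for each of finitely many names. A *schema* consists of a catalogue and finitely many *selectors* $s\colon\sigma$, where $\sigma$ is a shape without names. Shapes are evaluated on the nodes of the graph together with the constants of the schema. The graph *conforms* if, for each selector, every node satisfying $\sigma$ has the name $s$. Two schemas are *equivalent* if the same graphs conform to them.

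Both languages have names, Boolean connectives, tests $\mathsf{test}(c)$ for constants, and tests for value types. We assume a fixed finite set of decidable value types, one of which is the set of literals. A *sort* is a maximal nonempty set of RDF terms with the same value types. We assume that sorts are infinite; a finite datatype can be written with constants.

SHACL adds $\exists^{\ge n}\pi.\varphi$ and $\exists^{\le n}\pi.\varphi$, which count the nodes that satisfy $\varphi$ and are reached by a two-way regular path expression $\pi$. It also has $\mathsf{eq}(\pi,p)$ and $\mathsf{disj}(\pi,p)$, which compare the sets reached by $\pi$ and $p$, and $\mathsf{closed}(P)$, which forbids outgoing predicates outside $P$. We write $\exists\pi.\varphi$ for $\exists^{\ge1}\pi.\varphi$ and $\forall\pi.\varphi$ for $\exists^{\le0}\pi.\neg\varphi$.

ShEx adds the shapes $\{f;(\neg R^-)^*\}$ and $\{f;(\neg R^-)^*;(\neg P)^*\}$, which are matched against the set of edges incident to a node. The triple expression $f$ is built from $\varepsilon$, $p.\varphi$ and $p^-.\varphi$ using disjoint union ($;$), choice ($|$) and iteration ($*$). The starred suffixes absorb incoming edges with predicates outside $R$ and outgoing edges with predicates outside $P$. For $f$ without inverses, we write $\langle f\rangle$ for the second form with $R=\emptyset$ and $P$ the set of predicates of $f$.

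Under LFP and GFP, catalogues are stratified and are evaluated one stratum at a time. We make the required monotonicity explicit: a name of the current stratum may not occur under $\neg$ or $\exists^{\le n}$, except that the combination $\exists^{\le n}\pi.\neg\varphi$ counts as positive in $\varphi$. ShEx is always read under GFP, and SHACL under LFP unless stated otherwise.

### 2.2 The Restricted Fragments

**Definition 1.** In *restricted ShEx*, stars in $f$ apply only to choices among $\varepsilon$, $p.\varphi$ and $p^-.\varphi$. *Restricted SHACL* has no $\mathsf{eq}$ or $\mathsf{disj}$ and counts only along $p$ or $p^-$, but allows $\exists\pi.\varphi$ for all $\pi$.

**Fact 1** (Ahmetaj et al. 2026, Theorem 1). *Every restricted ShEx schema can be effectively translated into an equivalent restricted SHACL schema, and conversely.*

We use the translation from SHACL to ShEx, which works as follows. Replace each $\exists\pi.\varphi$ by recursion over an automaton for $\pi$. Then complement the names of each stratum. This exchanges LFP with GFP, and $\exists^{\ge n+1}p.\varphi$ with $\exists^{\le n}p.\neg\varphi$. Finally, use
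$$\exists^{\ge n}p.\varphi\equiv\langle(p.\varphi)^n;(p.\top)^*\rangle,\qquad \exists^{\le n}p.\neg\varphi\equiv\langle(p.\varphi)^*;(p.\top\,|\,\varepsilon)^n\rangle,$$
their analogues for $p^-$, and a shape without the suffix $(\neg P)^*$ for $\mathsf{closed}$. No inverse edges are introduced.

A *box* in $\mathbb N^I$ is a product of nonempty intervals $[l_i,u_i]$, where $u_i=\infty$ is allowed. For $J\subseteq I$, let $l(J)$ and $u(J)$ be the sums of the respective bounds over $J$.

**Lemma 1.** *Fix a box, a possibly inverse predicate $q$, and shapes $(\varphi_i)_{i\in I}$. The following are equivalent for a node $v$.*

- *The $q$-neighbours of $v$ can be distributed over $I$ so that those given to $i$ satisfy $\varphi_i$ and the vector of their numbers lies in the box.*
- *The node $v$ satisfies the following shape, in which constraints with infinite bounds are omitted:*
$$\bigwedge_{J\subseteq I}\Big(\exists^{\ge l(J)}q.\bigvee_{i\in J}\varphi_i\ \wedge\ \exists^{\le u(J)}q.\neg\bigvee_{i\notin J}\varphi_i\Big).$$

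*Proof.* The first condition clearly implies the second. Conversely, create $u_i$ slots for $i$ (sufficiently many if $u_i=\infty$), and declare $l_i$ of them mandatory. By Hall's theorem, the lower bounds give a matching that covers the mandatory slots, and the upper bounds give one that covers the neighbours. By the theorem of Mendelsohn and Dulmage (1958), a single matching then covers both sets. ∎

The shape in Lemma 1 is positive in every $\varphi_i$, so it can be used in recursion.

### 2.3 Monadic Second-Order Logic

An MSO sentence over graphs may use finitely many constants, the value types, a binary relation for each of finitely many predicates, and one relation for all remaining predicates. A schema is *MSO-definable* if its conforming graphs are the models of such a sentence. Regular paths, monadic fixpoints and quantification over shape assignments are all expressible in MSO. Hence every SHACL schema is MSO-definable, whether it is read under LFP, GFP, brave SMS or cautious SMS.

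The *$k$-theory* of a structure is the set of MSO sentences of quantifier rank at most $k$ that it satisfies. Over a finite signature there are finitely many $k$-theories. We use two standard facts about gluing structures along a fixed tuple of named nodes (see Courcelle and Engelfriet 2012).

- **(M1)** The $k$-theory of the result is determined by the $k$-theories of the parts.
- **(M2)** There is $m$, depending only on $k$ and the signature, such that gluing $m$ or $m+1$ copies of a structure gives the same $k$-theory.

### 2.4 The One-Step Rule of a ShEx Schema

Fix a ShEx schema with set of constants $\Gamma$, and a finite set $\Pi$ containing its predicates. After adding names, we may assume that the shapes inside triple expressions are names. We may also assume that a name $\mathit{bad}$ holds exactly at the nodes that violate a selector.

A *type* is a set of names. The *label* of a node records its sort, which constant it is (if any), and whether it has an outgoing predicate outside $\Pi$.

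Suppose that every node has been given a type. The set of names whose declarations hold at $v$ then depends only on the label of $v$, the type of $v$, and the numbers of $p$-neighbours and $p^-$-neighbours of each type, for $p\in\Pi$. We call this function the *one-step rule*. By Parikh's theorem it is effectively definable in Presburger arithmetic (cf. Staworko et al. 2015). For restricted ShEx, the Parikh images of triple expressions are finite unions of boxes. By Lemma 1, the rule then depends on the numbers only up to a threshold.

We will also use *Bekić's principle*: a component of a simultaneous greatest fixpoint can be computed by freezing it, solving for the other components, and taking the greatest fixpoint of the resulting map (see Arnold and Niwiński 2001).

## 3 Schemas without Inverse Edges

A ShEx schema is *inverse-free* if it contains no expression $p^-.\varphi$ and all its sets $R$ are empty. Expressibility in SHACL cannot be judged one triple expression at a time.

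**Example 1.** Require $\langle(p.\top;p.\top)^*\rangle$ at a constant $c$. This says that $c$ has an even number of $p$-successors, which is not MSO-definable by (M2). If another constraint forces these successors to be among three given constants, the schema becomes expressible in SHACL.

**Theorem 1.** *For an inverse-free ShEx schema $\mathcal S$, the following are equivalent.*

1. *$\mathcal S$ is equivalent to a SHACL schema under one of LFP, GFP, brave SMS and cautious SMS.*
2. *$\mathcal S$ is MSO-definable.*
3. *$\mathcal S$ is equivalent to a restricted SHACL schema under LFP.*
4. *$\mathcal S$ is equivalent to an inverse-free restricted ShEx schema.*

*It is decidable whether these conditions hold. If they do, the schemas in 3 and 4 can be computed.*

The proof (Appendix A) turns $\mathcal S$ into a Büchi automaton with Presburger transitions. If $\mathcal S$ is MSO-definable, large numbers of edges can be reduced without affecting conformance, so the transitions can be relaxed to thresholds. A separation argument then replaces the Büchi condition by finitely many strata.

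## 4 Schemas with Inverse Edges

With inverse edges and one constant, the restricted fragments can enforce arithmetic relations between the sizes of sets of nodes. ShEx and SHACL can then observe the same fact in different ways.

### 4.1 Encoding Counters

Fix counters $1,\dots,k$ and a finite alphabet $A$ with two distinguished letters $a$ and $b$. Each letter $\sigma$ has an effect $\delta(\sigma)\in\{-1,0,1\}^k$ and a set of counters that it *tests*. For a nonempty word $w=\sigma_1\cdots\sigma_n$ and $0\le i\le n$, let $\mathrm{val}_i=\delta(\sigma_1)+\dots+\delta(\sigma_i)$. Counter $j$ is *tested at $i$* if $i=0$ or $\sigma_i$ tests it. The word is *valid* if all values are nonnegative and $\mathrm{val}_i(j)=0$ whenever $j$ is tested at $i$.

**Definition 2.** Fix an IRI $c$. For a valid word $w$ and $K\ge1$, the graph $G_K(w)$ has the following parts. All nodes other than $c$ are blank nodes of one fixed sort.

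- *Spine.* There are nodes $r_0=c,r_1,\dots,r_n$, with edges $(r_{i-1},\mathsf{next},r_i)$ and loops $(r_i,\sigma_i,r_i)$. There is an edge $(c,\hat a,r_i)$ if $\sigma_i=a$, and an edge $(c,\hat b,r_i)$ if $\sigma_i=b$.
- *Layers.* For all $i$ and $j$, the layer $L_i^j$ is a fresh copy of $\{0,1\}^{\mathrm{val}_i(j)}$. A $\mathsf{step}_j$-edge leads from a string in $L_{i-1}^j$ to a string in $L_i^j$ whenever one is a prefix of the other.
- *Pointers.* Each $x\in L_i^j$ has $d_i^j$ private pointer nodes $y$, with edges $(x,\mathsf{out}_j,y)$ and $(y,\mathsf{in}_j,r_i)$. Here $d_i^j=1$ if $j$ is tested at $i$. Otherwise $d_i^j=K\cdot2^{V_i-\mathrm{val}_i(j)}$, where $V_i=\max_{j'}\mathrm{val}_i(j')$.

We write $\mathsf{ptr}_j$ for the path $\mathsf{out}_j\cdot\mathsf{in}_j$. The multiplicities $d_i^j$ serve to hide the layer sizes from ShEx.

**Proposition 1.** *For every regular language $L\subseteq A^+$, one can compute a restricted SHACL schema $\mathrm{Enc}(L)$, with $c$ as its only constant and only selected node, such that the following hold.*

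1. *$G_K(w)$ conforms for every valid $w\in L$ and every $K$.*
2. *For every conforming graph there is a valid word $w=\sigma_1\cdots\sigma_n\in L$ such that $c$ has $|w|_a$ outgoing $\hat a$-edges and $|w|_b$ outgoing $\hat b$-edges. Moreover, the $\mathsf{next}$-edges from $c$ form a path whose last node has exactly $2^{\mathrm{val}_n(1)}$ predecessors along $\mathsf{ptr}_1$.*

*Proof.* Declare $\mathit{sp}\colon\mathsf{test}(c)\vee\exists\mathsf{next}^-.\mathit{sp}$. We impose four groups of conditions on the $\mathit{sp}$-nodes, all checked from $c$ along $\mathsf{next}^*$.

(E1) The node $c$ has no incoming $\mathsf{next}$-edge, and each $\mathit{sp}$-node has at most one incoming and at most one outgoing $\mathsf{next}$-edge. Thus these nodes form a path $r_0,\dots,r_n$. Each $r_i$ with $i\ge1$ has outgoing edges for exactly one letter $\sigma_i$. The resulting word $w$ lies in $L$, which is checked with one name per state of an automaton. The $\hat a$-successors of $c$ are exactly the $r_i$ with $\sigma_i=a$, and likewise for $b$.

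(E2) Let $L_i^j$ be the set of $\mathsf{ptr}_j$-predecessors of $r_i$. All $\mathsf{step}_j$-successors and $\mathsf{step}_j$-predecessors of its nodes satisfy $\exists\mathsf{ptr}_j.\mathit{sp}$. If $j$ is tested at $i$, then $r_i$ has exactly one $\mathsf{in}_j$-predecessor, which has exactly one $\mathsf{out}_j$-predecessor.

(E3) Let $i\ge1$. Each node of $L_{i-1}^j$ has exactly two $\mathsf{step}_j$-successors if $\sigma_i$ increments $j$, and exactly one otherwise. Each node of $L_i^j$ has exactly two $\mathsf{step}_j$-predecessors if $\sigma_i$ decrements $j$, and exactly one otherwise.

(E4) Each $r_i$ has the name $\mathit{wf}$, declared by
$$\mathit{wf}\colon\ \forall\mathsf{next}^-.\mathit{wf}\ \wedge\ \bigwedge_j\big(\forall\rho_j.\mathit{wf}\wedge\forall\rho'_j.\mathit{wf}\big),$$
$$\rho_j=\mathsf{ptr}_j^-\cdot\mathsf{step}_j^-\cdot\mathsf{ptr}_j,\qquad \rho'_j=\mathsf{ptr}_j^-\cdot\mathsf{step}_j\cdot\mathsf{ptr}_j\cdot\mathsf{next}^-\cdot\mathsf{next}^-.$$
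Here $\forall\rho_j$ and $\forall\rho'_j$ abbreviate nested quantifiers over single edges.

In $G_K(w)$, the paths $\rho_j$ and $\rho_j'$ can lead from $r_i$ only to $r_{i-1}$, so (E4) holds. The other conditions hold by construction.

Now consider any conforming graph. The stage at which $r_i$ enters the least fixpoint $\mathit{wf}$ increases strictly with $i$. Hence $\rho_j$ and $\rho_j'$ can lead from $r_i$ to $r_{i'}$ only if $i'<i$. Take a $\mathsf{step}_j$-edge from a node of $L_i^j$ to a node of $L_{i'}^j$. The path $\rho_j$ gives $i<i'$, and if $i'\ge2$, then $\rho_j'$ gives $i'-2<i$. Therefore $i'=i+1$.

By (E2), the $\mathsf{step}_j$-edges leaving $L_{i-1}^j$ are thus exactly those entering $L_i^j$. Counting them with (E3), and starting from $|L_0^j|=1$, we get $|L_i^j|=2^{\mathrm{val}_i(j)}$. This number is an integer, and it equals 1 when $j$ is tested at $i$. So $w$ is valid. ∎

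We add one constraint in each language.

- The ShEx schema $\mathcal S(L)$ is the translation of $\mathrm{Enc}(L)$, together with the requirement $\langle(\hat a.\top;\hat b.\top)^*\rangle$ at $c$. This says that $|w|_a=|w|_b$.
- The SHACL schema $\mathcal T(L)$ is $\mathrm{Enc}(L)$, together with the requirement $\exists^{\le1}\mathsf{ptr}_1^-.\top$ at the last node of the spine. This says that $\mathrm{val}_n(1)=0$.

The next proposition, proved in Appendix B, limits what any ShEx schema can see in these graphs.

**Proposition 2.** *From a ShEx schema $\mathcal S$ one can compute a number $K$, a morphism $h$ from $A^*$ to a finite monoid, and Presburger sets $D_{\mu,\mu'}\subseteq\mathbb N^2$ indexed by pairs of monoid elements, with the following property. For every valid word $w=b^y\,x\,a^u\,x'$, where $x$ and $x'$ contain neither $a$ nor $b$,*
$$G_K(w)\text{ conforms to }\mathcal S\iff(y,u)\in D_{h(x),h(x')}.$$
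*If $\mathcal S$ is restricted, there is also a regular language that contains a valid word $w$ exactly when $G_K(w)$ conforms to $\mathcal S$.*

### 4.2 Beyond the Restricted Fragments

**Theorem 2.** *There are a ShEx schema and a SHACL schema that are equivalent to each other, but to no restricted ShEx or restricted SHACL schema.*

*Proof.* Take a single counter, incremented by $b$ and decremented by $a$, and let $L=b^+a^+$. The word $b^ya^u$ is valid iff $u\le y$, and its final value is $y-u$. By Proposition 1, $\mathcal S(L)$ and $\mathcal T(L)$ are equivalent.

Suppose that a restricted ShEx schema is equivalent to them. The regular language from Proposition 2 contains $b^na^n$ for all $n\ge1$. By pumping, it contains some $b^{n+m}a^n$ with $m>0$. This word is valid, but its graph does not conform to $\mathcal S(L)$, a contradiction. The claim for restricted SHACL follows by Fact 1. ∎

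### 4.3 No Largest Common Fragment

One could add this property to both fragments and hope to reach the common core after further additions. No effective process of this kind succeeds.

**Theorem 3.** *From any recursive enumeration of MSO-definable ShEx schemas, one can compute a ShEx schema and an equivalent SHACL schema that are equivalent to no schema in the enumeration. Moreover, the set of ShEx schemas expressible in SHACL is not recursively enumerable, even for schemas with one constant.*

In particular, no language with a decidable syntax and a computable translation into ShEx defines exactly the common core.

The proof (Appendix C) encodes three numbers $y$, $z$ and $u$. ShEx checks that $u=y$, and SHACL checks that $u=z$. The encoding also simulates a counter machine with all counter values multiplied by $y-z$, which forces $y=z$ unless the machine halts. Proposition 2 reduces the relevant behaviour of a candidate schema to a decidable test. An enumeration of the common core would then enumerate the non-halting machines.

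## 5 Conclusion

The restricted fragments of Ahmetaj et al. are complete for inverse-free ShEx, so a translator for such schemas can succeed whenever a translation exists. For full ShEx they are incomplete, as is every alternative with effective translations.

Three questions remain open.

1. Does Theorem 1, with inverses allowed in item 4, extend to schemas that have inverse edges but no constants? Our counterexamples use one constant.
2. What is the complexity of the decision problem in Theorem 1? We have not optimised the procedure.
3. Can a recursively enumerable set of SHACL schemas capture the common core? By Theorem 3, it could not have a computable translation into ShEx.

## A Proof of Theorem 1

The implications $4\Rightarrow3\Rightarrow1\Rightarrow2$ follow from Section 2. We describe an algorithm that either establishes that $\mathcal S$ is not MSO-definable, or returns an equivalent restricted SHACL schema without inverses. The translation after Fact 1 then gives item 4.

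Section A.1 cuts graphs at the constants and builds an automaton for the resulting pieces. Section A.2 solves the problem for single pieces, and Section A.3 reassembles them.

### A.1 Pieces and Runs

Prepare $\mathcal S$ as in Section 2.4, and add a top stratum
$$\mathit{ok}\colon\ \neg\mathit{bad}\wedge\bigwedge_{p\in\Pi}\forall p.\mathit{ok}.$$
A graph conforms iff $\mathit{ok}$ holds everywhere. We allow graphs to have isolated nodes. This does not affect MSO-definability, since the type of an isolated non-constant node depends only on its sort.

We extend the label of a node $v$ by the set of pairs $(p,c)\in\Pi\times\Gamma$ such that $(v,p,c)$ is an edge. A *piece* is a finite rooted graph with predicates from $\Pi$ and extended labels on its nodes, subject to two conditions:

- no edge enters a node labelled as a constant;
- a node labelled as a literal has no outgoing edges, actual or recorded.

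Nodes that are unreachable from the root are ignored. This is harmless, as reachability is MSO-definable. Two pieces are *similar* if their unravellings from the root are isomorphic.

For a node $v$ of a graph $G$, the piece $G_v$ is obtained by labelling all nodes, removing the edges that enter constants or have predicates outside $\Pi$, and taking $v$ as the root.

Let $\theta$ assign a type to each constant. We can evaluate the catalogue on a piece by treating each recorded pair $(p,c)$ as a $p$-edge to a node frozen at type $\theta(c)$. Take one copy of the names for each $\theta$, and let $\Sigma$ be the set of all copies, with strata $\Sigma_i$. In Sections A.1 and A.2, types are subsets of $\Sigma$. The *behaviour* of a piece consists of the label and type of its root. Similar pieces have the same behaviour.

Let $F$ map the label of a node and the numbers of its successors, counted by predicate and type, to the stratified greatest fixpoint at that node with the successors frozen. This is a bounded iteration of the one-step rule, so $F$ is Presburger-definable. Its $\Sigma_i$-part depends only on strata up to $i$, and is monotone in stratum $i$. By the identity $\nu X.f(X,X)=\nu X.\nu Y.f(Y,X)$, the true types in a piece form the stratified greatest fixpoint of $F$.

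A *state* is a triple $q=(\ell,\tau,O)$ of a label, a type, and a set $O\subseteq\Sigma\setminus\tau$ of names still to be refuted. It is *accepting* if $O=\emptyset$. Put $\widehat O=\Sigma\setminus\tau$ for accepting states, and $\widehat O=O$ otherwise. Let $Q$ be the set of states. Let $\Delta(q)\subseteq\mathbb N^{\Pi\times Q}$ be the Presburger set of vectors of successors that satisfy the following conditions.

1. No successor is labelled as a constant, and there are no successors if $\ell$ is the label of a literal.
2. Applying $F$ to $\ell$ and the types of the successors gives $\tau$.
3. For each $i$, if each successor in state $(\ell',\tau',O')$ is given the type $(\tau'\cap\Sigma_{<i})\cup(\Sigma_i\setminus O')$, then the value of $F$ is disjoint from $\widehat O\cap\Sigma_i$.

A *run* on a piece gives each node a state $q$ with the node's label, so that the vector of its successors lies in $\Delta(q)$ and every cycle contains an accepting state. The run *starts* in the state of the root.

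**Lemma 2.** *(a) The types in a run are the true types. (b) Every piece is similar to a piece that has a run.*

*Proof.* (a) Assume the claim for strata below $i$. By condition 2, the $\Sigma_i$-parts of the types in the run form a fixpoint, so they are contained in the true types.

Define the height of $v$ as the maximal length of a path from $v$ on which all nodes after the first are non-accepting. Heights are finite, and non-accepting successors have smaller height. We show by induction on height that no name in $\widehat O(v)\cap\Sigma_i$ is true at $v$. For each successor $v'$, no name in $O(v')\cap\Sigma_i$ is true at $v'$. This is trivial if $v'$ is accepting, and is the induction hypothesis otherwise. Condition 3 and monotonicity complete the step.

The types are therefore correct on $\Sigma_i$ at accepting nodes. A second induction on height, using condition 2, extends this to all nodes.

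(b) Let $O_t(v)$ contain the names that are false at $v$ after $t$ iterations of $F$ in their own stratum, starting from the full assignment and with lower strata at their true values. Then $O_0(v)=\emptyset$. Choose $N$ such that all strata have converged after $N$ iterations.

Take nodes $(v,t)$ for $0\le t\le N$. Give $(v,t)$ the label and true type of $v$, and the set $O_t(v)$. For each $p$-edge from $v$ to $v'$, add a $p$-edge from $(v,t)$ to $(v',t-1)$ if $O_t(v)\ne\emptyset$, and to $(v',N)$ otherwise. Conditions 1–3 hold by construction. Every cycle contains an accepting state, because $t$ decreases after each non-accepting one. Any copy of the old root can serve as the new root. ∎

### A.2 From Arithmetic to Thresholds

Let $X$ be the class of pieces whose behaviour lies in a given set. Let $Q_X$ be the set of states $(\ell,\tau,O)$ with $(\ell,\tau)$ in that set.

For $K\in\mathbb N$, let $\Delta_K(q)$ contain the vectors obtained from a vector in $\Delta(q)$ by increasing any of its entries that are at least $K$. Then $\Delta(q)\subseteq\Delta_{K+1}(q)\subseteq\Delta_K(q)$. By Dickson's lemma, $\Delta_K(q)$ is a finite union of boxes. These can be computed, since Presburger arithmetic is decidable.

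A *$K$-run* is defined like a run, with $\Delta_K$ in place of $\Delta$. We call $K$ *safe for $X$* if no piece has both a $K$-run starting in $Q_X$ and a run starting outside $Q_X$.

**Lemma 3.** *If $X$ is MSO-definable, then some $K$ is safe for $X$.*

*Proof.* We first find $K$ with the following property: among any more than $K$ edges leaving a node $v$ of a piece $H$, one can be deleted without changing membership in $X$.

Build a piece $H^*$ from $v$ and its loops as follows. For every other edge $e=(v,p,v')$, add a *petal*. This is a fresh copy of $H-v$, with the copies of the edges into $v$, and with a $p$-edge from $v$ to the copy of $v'$. If $v$ is not the root, add one more copy of $H-v$ with its edges into $v$, and place the root there. Then $H^*$ is similar to $H$, and removing the petal of $e$ gives a piece similar to $H-e$.

Let $k$ be the quantifier rank of a sentence defining $X$, let $m$ be as in (M2), and let $t$ be the number of $k$-theories of petals. Put $K=|\Pi|+mt$. At most $|\Pi|$ of the given edges are loops, so $m+1$ of them have petals with the same $k$-theory. By (M1) and (M2), one of these petals can be removed without changing the $k$-theory of $H^*$. Since $X$ is closed under similarity, the property follows.

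Now let $H$ have a $K$-run starting in $Q_X$. At each node, the vector of successors can be brought into $\Delta$ by deleting edges one at a time, each from a set of more than $K$ edges with the same predicate and target state. We choose each deletion so that membership in $X$ is unchanged. Deletions create no cycles, so at the end we have a run starting in $Q_X$. By Lemma 2(a), the final piece is in $X$. Hence $H\in X$, and every run on $H$ starts in $Q_X$. ∎

**Lemma 4.** *From a safe $K$ one can compute a restricted SHACL catalogue without inverses, using tests for labels, in which a designated name holds at the root of a piece iff the piece is in $X$.*

*Proof.* We consider families $Y=(Y_q)_{q\in Q}$ of sets of nodes. Let $\mathrm{Pre}(Y)_q$ contain the nodes with the label of $q$ whose outgoing edges can be given states so that the resulting vector lies in $\Delta_K(q)$ and each edge given $q'$ ends in $Y_{q'}$. Let $\mathrm{Acc}(Y)_q$ be $Y_q$ if $q$ is accepting, and empty otherwise. Let $Y^0_q$ contain all nodes, and put
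$$Z^{i+1}=\mu Z.\ \mathrm{Pre}\big(Z\cup\mathrm{Acc}(Y^i)\big),\qquad Y^{i+1}=\nu Y.\ Z^{i+1}\cap\mathrm{Pre}(Y).$$
By Lemma 1, $\mathrm{Pre}$ is expressed by restricted shapes that are positive in its arguments. Each fixpoint above is thus one stratum, and the greatest fixpoints become least fixpoints on complementing their names. The families $Y^i$ decrease with $i$, and membership of the root in them is invariant under similarity.

Let $n=|Q|^2$. We claim that a piece is in $X$ iff its root lies in $Y_q^n$ for some $q\in Q_X$.

Suppose that the piece is in $X$. By Lemma 2 we may assume that it has a run, which starts in $Q_X$. Let $W_q$ be the set of nodes in state $q$. Then $W\subseteq\mathrm{Pre}(W)$. If $W\subseteq Y^i$, induction on height gives $W\subseteq Z^{i+1}$, and so $W\subseteq Y^{i+1}$. Hence $W\subseteq Y^n$.

For the converse, let $C_i$ be the set of pairs $(q,q')$ such that some piece has its root in $Y^i_q$ and has a run starting in $q'$. These sets decrease, so $C_i=C_{i+1}$ for some $i\le n$. We show that for each $(q,q')\in C_i$, some piece has a $K$-run starting in $q$ and a run starting in $q'$. By safety, $C_n$ then contains no pair with $q\in Q_X$ and $q'\notin Q_X$. Together with Lemma 2, this proves the claim.

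For each $(q,q')\in C_{i+1}$, take a witness $H$, with $|H|$ nodes. We label a finite prefix $T_{q,q'}$ of its unravelling with pairs of states. The second components come from the run on $H$. The first components start with $q$ and are chosen in two phases.

- Use $Y^{i+1}\subseteq\mathrm{Pre}(Y^{i+1})$ to expand the tree to depth $|H|$, keeping each node with first component $r$ in $Y^{i+1}_r$.
- Use $Y^{i+1}\subseteq Z^{i+1}$ to expand at least one more level, following decreasing stages of the least fixpoint $Z^{i+1}$. Each branch ends either at a node without successors or at a *port*: a node that lies in $Y^i_r$ and whose first component $r$ is accepting.

The pair at each port belongs to $C_i=C_{i+1}$, as witnessed by $H$ rooted at that node. Take the disjoint union of the trees. Give each port with pair $(r,r')$ the same successors, with the same predicates, as the root of $T_{r,r'}$. At every node, the first components now satisfy $\Delta_K$ and the second components satisfy $\Delta$.

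Every cycle contains a port, and hence an accepting first component. It also descends, in some tree, from depth 1 to a depth greater than $|H|$. This part repeats a node of $H$, so it contains an accepting second component. The two components are therefore a $K$-run and a run, as required. ∎

**Lemma 5.** *One can decide whether some $K$ is safe for $X$, and compute one if so. One can also compute the set of behaviours of pieces.*

*Proof.* For fixed $K$, consider a game whose positions are pairs of states with equal labels. At $(q,q')$, the first player chooses a set $U$ of positions. The move is legal if some vector in $\mathbb N^{\Pi\times U}$ has its two marginals in $\Delta_K(q)$ and $\Delta(q')$. The second player chooses an element of $U$, and loses if there is none. The first player wins an infinite play if each component is accepting infinitely often.

A piece with a $K$-run starting in $q$ and a run starting in $q'$ gives a winning strategy from $(q,q')$. Conversely, this is a finite game with an $\omega$-regular objective, so its winner is computable and has a finite-memory strategy (see Thomas 1997). Such a strategy for the first player gives a piece with both runs. Its nodes are the reachable pairs of a position and a memory state, each in enough copies to realise the chosen vectors. Safety of $K$ is thus decidable, and depends only on the set of legal moves.

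There are finitely many possible moves, and the set of legal ones shrinks as $K$ grows. Legality of each move is a Presburger condition on $K$. We can therefore compute $K_0$ from which the set is constant. Some $K$ is safe iff $K_0$ is.

The same game with a single run determines the states in which runs can start. By Lemma 2, these give the behaviours of pieces. ∎

### A.3 Reassembling the Pieces

A *configuration* consists of a piece $H_c$ with root labelled $c$ for each $c\in\Gamma$, and at most one further piece, whose root is not labelled as a constant. Its *realisation* is the following graph. Take the disjoint union of the pieces, with $c$ as the root of $H_c$ and fresh terms of the right sorts elsewhere. Restore the recorded edges to constants. Where a label records an outgoing predicate outside $\Pi$, add a loop with one fixed such predicate.

The configuration is *good* if its realisation conforms to $\mathcal S$, that is, if all roots satisfy $\mathit{ok}$. By Bekić's principle, the types of the constants form, stratum by stratum, the greatest $\theta$ such that each $\theta(c)$ is the type of the root of $H_c$ under $\theta$. So goodness can be computed from the behaviours of the pieces.

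Call two pieces *interchangeable* if they have the same root label and replacing one by the other in a configuration never changes goodness. This equivalence has finitely many classes. Each is given by a set of behaviours, and by Lemma 5 these sets are computable. The algorithm tests whether every class has a safe $K$.

*If $\mathcal S$ is MSO-definable, the test succeeds.* Fix all pieces of a configuration but one, and fix the root label of the remaining piece. The realisation is obtained from that piece by adding a fixed finite set of nodes and applying a fixed MSO interpretation. Hence the pieces that make the configuration good form an MSO-definable set. Only finitely many sets arise in this way, and each class is a Boolean combination of them and of tests on the root label. Lemma 3 applies.

*If the test succeeds, we can construct the schema.* Lemma 4 gives a catalogue for each class $X$, which we adapt to whole graphs. Labels are tested using value types, $\mathsf{test}(c)$, $\exists p.\mathsf{test}(c)$ and $\mathsf{closed}(\Pi)$. With $\gamma=\bigvee_{c\in\Gamma}\mathsf{test}(c)$, we replace $\exists^{\ge n}p.\varphi$ by $\exists^{\ge n}p.(\varphi\wedge\neg\gamma)$, and $\exists^{\le n}p.\neg\varphi$ by $\exists^{\le n}p.\neg(\varphi\vee\gamma)$. This gives a name $s_X$ that holds at $v$ iff $G_v\in X$.

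Let $\Gamma_v$ be the set of constants reachable from $v$ by a possibly empty path over $\Pi$. The *signature* of $v$ consists of the class of $G_v$, the set $\Gamma_v$, and the classes of $G_c$ for $c\in\Gamma_v$. Each signature is defined by a Boolean combination of the names $s_X$ and the restricted shapes
$$\exists\big(\textstyle\bigcup\Pi\big)^*.\big(\mathsf{test}(c)\wedge s_X\big).$$
A signature is *admissible* if some good configuration contains a piece from each class listed in it. This is decidable. Let $\mathcal R$ be the restricted SHACL schema, with constants $\Gamma$ and selector shape $\top$, that requires every node to have an admissible signature.

Suppose that $G$ conforms to $\mathcal S$, and let $v$ be a node. Take the configuration consisting of all $G_c$, together with $G_v$ if $v$ is not a constant. In its realisation, each root has the same labelled unravelling along $\Pi$ as the corresponding node of $G$. So the configuration is good, and the signature of $v$ is admissible.

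Conversely, suppose that the signature of $v$ is admissible. Take a good configuration witnessing this. Replace the corresponding pieces, one at a time, by $G_v$ and by $G_c$ for $c\in\Gamma_v$. The configuration stays good. The root of $G_v$ now has the same labelled unravelling along $\Pi$ in the realisation as $v$ has in $G$, so $v$ satisfies $\mathit{ok}$.

Thus $\mathcal R$ is equivalent to $\mathcal S$. ∎

## B Proof of Proposition 2

Prepare $\mathcal S$ as in Section 2.4, with $\Pi$ containing all predicates of Definition 2. Constants of $\mathcal S$ other than $c$ are isolated in $G_K(w)$, so they have fixed, computable types.

Partition $G_K(w)$ into *cells*: the singletons $\{r_i\}$, the layers $L_i^j$, and for each layer the set of its pointer nodes. Two nodes in one cell have the same label and, for each predicate and direction, the same number of neighbours in every cell. So every stage of the fixpoint computation is constant on cells.

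*The counter values are invisible.* At a node other than $c$, the numbers of neighbours in each cell are at most 2 and are determined by the adjacent letters, with two exceptions. Both concern a counter $j$ that is not tested at $i$.

- A node of $L_i^j$ has $d_i^j$ successors along $\mathsf{out}_j$, which is a positive multiple of $K$.
- The node $r_i$ has $K\cdot2^{V_i}$ predecessors along $\mathsf{in}_j$. This number is the same for all such $j$.

The one-step rule is therefore applied only to vectors $m_0+t\,m_1$, where $m_0$ has entries at most 2, $m_1$ has entries at most 1, and $t$ is a positive multiple of $K$. For each of the finitely many choices of label, type, $m_0$ and $m_1$, the value of the rule is a Presburger-definable function of $t$ with finite range. It is thus ultimately periodic. Choose $K$ above all the thresholds and divisible by all the periods. Then $t$ can always be replaced by $K$. Away from $c$, the rule now refers only to the letters of $w$ and the types of adjacent cells.

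*The type of $c$.* Freeze $c$ at a type $\theta$. The types of the other cells are then the stratified greatest fixpoint of a rule on the positions of $w$, with a fixed number of cells per position. They are therefore defined by computable MSO formulas over $w$. Let $g(\theta)$ be the result of applying the one-step rule at $c$ to $\theta$ and these types. By Bekić's principle, the true type of $c$ is the stratified greatest fixpoint of $g$. Once this type is known, conformance is an MSO condition on $w$.

The only unbounded sets of neighbours of $c$ are the $a$-positions and the $b$-positions. So the finite table $g$, and with it conformance, is determined by a computable Boolean combination of

- MSO conditions on $w$, and
- Presburger conditions on the numbers of $a$-positions and $b$-positions that satisfy finitely many MSO formulas $\psi(i)$.

If $\mathcal S$ is restricted, the latter conditions count only up to a threshold, so they are MSO conditions too. MSO-definable word languages are regular (see Thomas 1997), which proves the last claim of the proposition.

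In general, the translation from MSO to automata gives a morphism $h$ to a finite monoid with two properties. The value $h(w)$ determines the MSO conditions on $w$. The truth of each $\psi(i)$ is determined by $\sigma_i$ and the images of the words before and after position $i$.

Let $w=b^yxa^ux'$, and fix $h(x)$ and $h(x')$. The sequences $h(a^n)$ and $h(b^n)$ are ultimately periodic. Hence $h(w)$ and all the numbers of positions above are effectively Presburger-definable functions of $(y,u)$. Substituting them into the Boolean combination gives $D_{h(x),h(x')}$. ∎

## C Proof of Theorem 3

A *machine* $M$ is a finite directed graph with an initial and a final vertex. Its edges carry instructions $\mathrm{inc}(C)$, $\mathrm{dec}(C)$ or $\mathrm{zero}(C)$, for $C\in\{C_1,C_2\}$. A *control path* leads from the initial to the final vertex. It is *executable* if, starting from zero, no counter becomes negative and all zero tests succeed. The machine *halts* if it has an executable control path.

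Turing machines can be effectively translated into such machines, preserving halting (Minsky 1967). We may assume that every control path starts with an increment and ends by testing both counters.

### C.1 The Language of a Machine

We use six counters $E,Y,Z,W,C_1,C_2$, with $E$ as counter 1. The alphabet below does not depend on $M$. In the table, $X\in\{Y,Z\}$, $C\in\{C_1,C_2\}$ and $e\in\{1,-1\}$.

| Letter | Effect |
|---|---|
| $b$ | increment $Y$ |
| $g$ | decrement $Y$ |
| $f$ | increment $Z$ |
| $a$ | increment $E$ |
| $d$ | decrement $E$ and $Z$ |
| $m_{X,C,e}$ | decrement $X$, increment $W$, add $e$ to $C$ |
| $n_X$ | decrement $W$, increment $X$ |
| $?_j$ | test counter $j$, with no other effect |

Define the regular expression
$$\mathrm{Add}(X,C,e)=(m_{X,C,e})^+\ ?_X\ (n_X)^+\ ?_W.$$
Suppose that it is entered in a valid word with $X=x\ge1$ and $W=0$. Then both repeated blocks have length $x$, the value $ex$ is added to $C$, and $X$ and $W$ are restored.

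Let $\mathrm{Sim}$ be the regular language obtained from the control paths by the substitution
$$\begin{aligned}
\mathrm{inc}(C)&\mapsto\mathrm{Add}(Y,C,1)\,\mathrm{Add}(Z,C,-1),\\
\mathrm{dec}(C)&\mapsto\mathrm{Add}(Z,C,1)\,\mathrm{Add}(Y,C,-1),\\
\mathrm{zero}(C)&\mapsto\ ?_C.
\end{aligned}$$
Put
$$\mathrm{Mid}=f^+\,\mathrm{Sim}\ g^+\,?_Y,\qquad L_M=b^+\,\mathrm{Mid}\ a^+\,d^+\,?_Z.$$

For a control path $\pi$ and $y,z,u\ge1$, let $w(\pi,y,z,u)\in L_M$ be the word for $\pi$ in which the blocks changing $Y$ have length $y$, those changing $Z$ have length $z$, and the $a$-block has length $u$. The tests force every valid word of $L_M$ to have this form.

After each simulated instruction, $C_i$ holds $y-z$ times the number of its increments minus decrements so far. The first instruction is an increment, so validity requires $y\ge z$. Within an instruction, $C_i$ first rises and then falls, so nonnegativity need only be checked at the end. The final value of $E$ is $u-z$. Consequently,
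$$w(\pi,y,z,u)\text{ is valid}\iff u\ge z\ \text{ and }\ \big(y=z,\text{ or }y>z\text{ and }\pi\text{ is executable}\big).\tag{$*$}$$

**Lemma 6.** *If $M$ does not halt, then $\mathcal S(L_M)$ and $\mathcal T(L_M)$ are equivalent.*

*Proof.* On graphs conforming to $\mathrm{Enc}(L_M)$, the first schema requires $u=y$ and the second requires $u=z$. By $(*)$, we have $y=z$. ∎

### C.2 A Decidable Test

Let $\mathcal S$ be any ShEx schema, and compute $K$, $h$ and the sets $D_{\mu,\mu'}$ by Proposition 2. Let $N$ be the factorial of the size of the monoid, so that $h(\sigma^N)$ is idempotent for every letter $\sigma$. Changing the length of a block from one positive multiple of $N$ to another then preserves the image under $h$. Let $\mathrm{Mid}_N$ be the regular language of words in $\mathrm{Mid}$ whose repeated blocks all have length $N$.

We say that $\mathcal S$ *passes the test for $M$* if, for all $x\in\mathrm{Mid}_N$ and all positive multiples $y\le u$ of $N$,
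$$(y,u)\in D_{h(x),\,h(d^N?_Z)}\iff y=u.$$
The finite set $h(\mathrm{Mid}_N)$ is computable, and the remaining condition is a Presburger sentence. So the test is decidable.

**Lemma 7.** *If $\mathcal S$ is equivalent to $\mathcal S(L_M)$, then it passes the test for $M$.*

*Proof.* Take $x$, $y$ and $u$ as in the test, and let $\pi$ be a control path that gives $x$. The word $w=w(\pi,y,y,u)$ is valid by $(*)$. Its factor in $\mathrm{Mid}$ has image $h(x)$, and $h(d^y?_Z)=h(d^N?_Z)$. So the left-hand side of the test holds iff $G_K(w)$ conforms to $\mathcal S$. By equivalence with $\mathcal S(L_M)$, this holds iff $y=u$. ∎

**Lemma 8.** *If $M$ halts and $\mathcal S$ passes the test for $M$, then $\mathcal S$ is not MSO-definable.*

*Proof.* Let $\pi$ be executable. For positive multiples $y$ and $u$ of $N$, the word $w(\pi,y,N,u)$ is valid by $(*)$. Let $G_{y,u}=G_K(w(\pi,y,N,u))$. By the test and Proposition 2, if $y\le u$, then $G_{y,u}$ conforms to $\mathcal S$ iff $y=u$.

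Cut $G_{y,u}$ at the last position before the $a$-block, assigning the $\hat a$-edges to the right part. At this position $Z=N$, and all other counters are zero. The two parts share only $c$, one spine node, and the six layers at this position. They are thus glued along a tuple of fixed length. Up to isomorphism, the left part depends only on $y$ and the right part only on $u$.

Suppose that a sentence of quantifier rank $k$ defines $\mathcal S$. Choose positive multiples $u<u'$ of $N$ whose right parts have the same $k$-theory. By (M1), the sentence does not distinguish $G_{u,u}$ from $G_{u,u'}$. But the first graph conforms and the second does not. ∎

### C.3 Diagonalisation

Take a recursive enumeration of MSO-definable ShEx schemas. Let $B$ be the set of machines for which some enumerated schema passes the test. This set is recursively enumerable, uniformly in the given enumeration. By Lemma 8, it contains no halting machine.

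By Kleene's recursion theorem, we can compute a machine $M$ that halts iff $M\in B$. This machine does not halt, and so $M\notin B$. By Lemma 6, the schemas $\mathcal S(L_M)$ and $\mathcal T(L_M)$ are equivalent. By Lemma 7, no enumerated schema is equivalent to them. This proves the first claim.

For the second claim, let $M$ be any machine. If $M$ does not halt, then $\mathcal S(L_M)$ is expressible in SHACL by Lemma 6. If $M$ halts, then Lemmas 7 and 8, applied to $\mathcal S(L_M)$ itself, show that it is not even MSO-definable. Non-halting therefore reduces to expressibility in SHACL, and the schemas in the reduction use only the constant $c$. ∎
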